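\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
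\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}

\begin{document}

\title[The growth of Rado numbers]{On the growth of Rado numbers in the number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an old question whether Schur numbers grow only exponentially with the number of colours $r$.
We show that for the two classical extensions of Schur's theorem, due to Folkman and to Brauer, the growth is much faster.
The threshold for a monochromatic set of finite sums with $k$ generators, or for a monochromatic $k$-term progression together with its common difference, is at least $\exp(c_k r^{\lceil \log_2 k\rceil})$.
In particular, Rado's theorem admits no bound $\exp(r^{C})$ with $C$ independent of the system.
We also show that for every partition regular system of multiplicative equations, the minimum number of monochromatic solutions in $\{2,\dotsc,N\}$ is $N^{\alpha+o(1)}$ for some $\alpha>0$, and we relate $\alpha$ to the Rado numbers of the system.
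\end{abstract}

\maketitle

\section{Introduction}

Schur~\cite{Schur} proved in 1916 that for each $r$ there is a least integer $S(r)$ such that every $r$-colouring of $[S(r)]$ contains a monochromatic solution to $x+y=z$.
The growth of $S(r)$ is still not understood.
The known bounds are $380^{r/5} \ll S(r) \ll r!$ (see \cite{ACPPRT,HLPP}), and it is open whether $S(r)$ is bounded by an exponential.

The same numbers control a counting problem.
Answering a question of Prendiville, Arag\~ao, Chapman, Ortega and Souza~\cite{ACOS} showed that the minimum number of monochromatic solutions to $xy=z$ in an $r$-colouring of $\{2,\dotsc,N\}$ lies between constant multiples of $N^{1/S(r-1)}$ and $N^{1/I(r-1)}\log N$, where $I(r)$ is the analogue of $S(r)$ for real intervals; see also \cite{MMP}.
How fast Schur numbers grow is therefore the same kind of question as how fast these exponents decay.

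Both questions make sense for any system of equations.
An integer matrix $A$ is \emph{partition regular} if every finite colouring of $\NN$ has a monochromatic solution to $A\bfx=0$.
These matrices were characterised by Rado~\cite{Rado}, and the \emph{Rado number} $R_A(r)$ is the least $N$ such that every $r$-colouring of $[N]$ has such a solution.
Two families stand out, each of which reduces to Schur's equation when $k=2$.
The \emph{Folkman number} $F(k,r)$ is the least $N$ such that every $r$-colouring of $[N]$ contains a monochromatic set
\[
  \Big\{ \sum_{i\in J} x_i : \varnothing \neq J \subseteq [k] \Big\},
\]
and the \emph{Brauer number} $B(k,r)$ is defined in the same way for the set
\[
  \{x,\ x+y,\ \dotsc,\ x+(k-1)y\} \cup \{y\}.
\]
Their finiteness is the content of the theorems of Folkman (see \cite{GRS}) and Brauer~\cite{Brauer}.
We allow variables to coincide, which only makes lower bounds stronger.

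Upper bounds in terms of $r$ have received much attention.
Extending a theorem of Chapman and Prendiville~\cite{CP} on Brauer numbers, Sanders~\cite{San20} proved that $R_A(r) \leq \exp(\exp(r^{O_A(1)}))$ for every partition regular $A$.
For a single equation, Cwalina and Schoen~\cite{CS} obtained the bound $\exp(r^{4+o(1)})$, which Sanders~\cite{San26a} recently improved to $\exp(r^{2+o(1)})$.

Lower bounds have mostly been studied with $r$ fixed and $k$ large: see \cite{ES,BENTW} for Folkman numbers, and \cite{FH,OpenAIvdW} for recent superexponential bounds on van der Waerden numbers.
For fixed $k$, we have found no lower bound for $F(k,r)$ or $B(k,r)$ in the literature that is more than exponential in $r$.
Our first main theorem shows that exponential growth is far from the truth.

\begin{theorem}
\label{thm:main}
For every $k\geq 2$ there is $c=c(k)>0$ such that, for all $r \geq 1$,
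\[
  F(k,r) \geq \exp\big(c\, r^{\lceil \log_2 k\rceil}\big)
  \qquad\text{and}\qquad
  B(k,r) \geq \exp\big(c\, r^{\lceil \log_2 k\rceil}\big).
\]
\end{theorem}

Thus the analogue of the question about Schur numbers has a negative answer for every $k\geq 3$.
Already for $k=3$ the threshold is $\exp(\Omega(r^2))$, far above Schur's factorial bound.
For $k\geq5$ it exceeds the Rado numbers of every single partition regular equation, once $r$ is large.
Moreover, for every $C$ there is a partition regular matrix $A$ with $R_A(r)>\exp(r^C)$ for all large $r$.
We do not resolve the case $k=2$, where Theorem~\ref{thm:main} gives only the classical exponential bound.

The exponent $\lceil\log_2 k\rceil$ is familiar from Rankin's construction~\cite{Rankin} of large sets without $k$-term progressions (see also \cite{LL}), which iterates the sphere construction of Behrend~\cite{Behrend}.
We borrow this iteration: a number is replaced by the sum of the squares of its $d$ digits, which doubles the degree of the configuration.
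Rankin must discard the numbers whose digits produce carries, at a cost exponential in $d$.
The resulting colourings show only that van der Waerden numbers are at least $\exp(c(\log r)^{\lceil\log_2 k\rceil})$.
Our key observation is that if a system is not translation invariant, then \emph{all} the numbers that produce carries can be coloured, with no monochromatic solution, using just $O(d)$ colours.
This is what turns $\log r$ into $r$.

\subsection{General systems}

Let $A$ be an integer matrix with $n$ columns and let $V\subseteq\RR^n$ be its kernel.
For $D\geq1$, let $V^{\circ D}$ be the span of all coordinatewise products of $D$ vectors from $V$, and write $\one=(1,\dotsc,1)$.
We call a colouring \emph{$A$-free} if it has no monochromatic solution to $A\bfx=0$.
Following \cite{ACOS}, the \emph{interval Rado number} $I_A(r)$ is the infimum of all $T$ for which the real interval $[1,T]$ has no $A$-free $r$-colouring, so that $I_A(r)\leq R_A(r)$.
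Theorem~\ref{thm:main} is a special case of the following criterion.

\begin{theorem}
\label{thm:general}
Let $A$ be an integer matrix with kernel $V$, and let $\ell\geq1$.
If $\one\notin V^{\circ 2^{\ell-1}}$, then there is $c=c(A,\ell)>0$ such that for every $r\geq1$ the real interval $[1,\exp(c r^{\ell})]$ has an $A$-free $r$-colouring.
In particular,
\[
  R_A(r)\geq I_A(r)\geq \exp(c r^{\ell}).
\]
\end{theorem}

The hypothesis can be checked by linear algebra.
Geometrically, it says that the points describing the system do not all lie on a hypersurface $f=1$ with $f$ homogeneous of degree $2^{\ell-1}$; see Lemma~\ref{lem:forms}.

The bound also holds modulo primes.
Sanders~\cite{San26b} proved that if a system of $m$ equations satisfies Rado's columns condition modulo a prime $p$, and $(\ZZ/p\ZZ)^*$ has an $r$-colouring with no monochromatic solution, then $p=O_{m,r}(1)$.
He suggested that $p\leq\exp(r^{O_m(1)})$ might hold, and proved this for $m=1$.
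Corollary~\ref{cor:modular} shows that the exponent of $r$ in any such bound must be at least $\log_2(m+1)$.

\subsection{Multiplicative equations}

To a matrix $A=(a_{ij})$ with $n$ columns we associate the multiplicative system
\begin{equation}
\label{eq:mult}
  x_1^{a_{i1}}\dotsm x_n^{a_{in}}=1 \qquad\text{for every row } i.
\end{equation}
Let $\cN_r(A,N)$ be the minimum number of monochromatic solutions to \eqref{eq:mult} over all $r$-colourings of $\{2,\dotsc,N\}$.
The equations $x_1^{a_1}\dotsm x_k^{a_k}=y$ were treated in \cite{ACOS}.
Our last main theorem shows that Prendiville's problem has a well-defined exponent for every system, and that this exponent is essentially the reciprocal of a Rado number.

\begin{theorem}
\label{thm:mult}
Let $A$ be partition regular.
For every $r\geq1$ there is $\alpha_A(r)>0$ such that
\[
  \cN_r(A,N)=N^{\alpha_A(r)+o(1)} \qquad\text{as } N\to\infty.
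\]
If $A\one\neq0$, then there is an integer $C=C(A)$ such that, for all $r>C$,
\begin{equation}
\label{eq:sandwich}
  \frac{1}{R_A(r)} \leq \alpha_A(r) \leq \frac{C}{R_A(r-C)}.
\end{equation}
\end{theorem}

For $xy=z$ the exponent is at least $\exp(-O(r\log r))$, by Schur's bound.
Theorems~\ref{thm:main} and~\ref{thm:mult} show that one more generator changes this completely.
For $k\geq3$, large $r$, and $N$ large in terms of $r$, some $r$-colouring of $\{2,\dotsc,N\}$ has at most
\[
  N^{\exp(-c\,r^{\lceil\log_2k\rceil})}
\]
tuples $(x_1,\dotsc,x_k)$ whose non-empty subproducts all have the same colour, where $c=c(k)>0$.

\subsection*{Notation}

We write $[N]=\{1,\dotsc,N\}$ and $\NN=\{1,2,\dotsc\}$.
For real $t$, we write $\{t\}$ for its fractional part and $\|t\|$ for its distance to the nearest integer.
The Euclidean norm of a vector $\bfm$ is $|\bfm|$.
Vectors $\bfm_1,\dotsc,\bfm_n$ form a \emph{solution} of the system $A$ if $\sum_j a_{ij}\bfm_j=0$ for every row $i$, and we speak of $A$-free colourings of sets of vectors accordingly.
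An $r$-colouring need not use all $r$ colours.

\subsection*{Structure}

In \S\ref{sec:digits} we prove the lemma that passes from numbers to their digits.
In \S\ref{sec:squares} we combine it with sums of squares to prove Theorem~\ref{thm:general}.
Theorem~\ref{thm:main} and its modular version are deduced in \S\ref{sec:folkman}, and Theorem~\ref{thm:mult} is proved in \S\ref{sec:mult}.
Some open problems are collected in \S\ref{sec:questions}.

\section{Passing to digits}
\label{sec:digits}

Throughout this section, $A$ is an integer matrix with $n$ columns and $A\one\neq0$.
After changing the sign of a row if necessary, we may fix a row $(a_1,\dotsc,a_n)$ whose sum $s=a_1+\dotsb+a_n$ is positive.
Let $\Lambda$ be the largest $\ell^1$-norm of a row of $A$, and put $K=\Lambda^2$.
Note that $1\leq s\leq\Lambda\leq K$.

We start with the standard exponential bound.

\begin{lemma}
\label{lem:base}
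Let $\lambda=1+1/\Lambda$.
For every $r\geq1$, the real interval $[1,\lambda^r)$ has an $A$-free $r$-colouring.
\end{lemma}

\begin{proof}
Use the intervals $[\lambda^j,\lambda^{j+1})$ with $0\leq j<r$ as colour classes.
If $x_1,\dotsc,x_n\in[u,\lambda u)$ satisfied $\sum a_ix_i=0$, we would have
\[
  u\leq su=\Big|\sum_{i} a_i(x_i-u)\Big|<\Lambda(\lambda-1)u=u. \qedhere
\]
\end{proof}

For positive integers $d$ and $M$, define the punctured box
\[
  \cB(d,M)=\big(\{-M,\dotsc,M\}^{d-1}\times\{0,\dotsc,M\}\big)\setminus\{0\}.
\]
The next lemma is the heart of the paper.
It says that an interval is no harder to colour than the box of its digits, apart from $O(d)$ additional colours.
It is essential that these colours are added to those of the box, rather than multiplying them, and that their number does not depend on $M$.

\begin{lemma}
\label{lem:digits}
If $\cB(d,M)$ has an $A$-free $t$-colouring, then the real interval $[1,M^d/K]$ has an $A$-free $(t+Kd)$-colouring.
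\end{lemma}

\begin{proof}
For $x\in[1,M^d/K]$ and $0\leq j<d$, write
\[
  \frac{sx}{M^j}=n_j(x)+\theta_j(x), \qquad n_j(x)\in\ZZ,\quad -\tfrac12\leq\theta_j(x)<\tfrac12 .
\]
Call $x$ \emph{central} if $|\theta_j(x)|<1/\Lambda$ for all $0\leq j<d$.
We colour the central and non-central numbers with disjoint sets of colours.

\smallskip
\noindent\textbf{Non-central numbers.}
Let $j$ be least with $|\theta_j(x)|\geq1/\Lambda$, and give $x$ the colour
\[
  \big(j,\ \lfloor K\{x/M^j\}\rfloor\big).
\]
This uses at most $Kd$ colours.
Suppose that $x_1,\dotsc,x_n$ is a solution in one of these colours, and put $u_i=\{x_i/M^j\}$.
Then $|u_i-u_1|<1/K$ for every $i$, and modulo $1$ we have
\[
  0=\sum_i \frac{a_ix_i}{M^j}\equiv\sum_i a_iu_i\equiv \frac{sx_1}{M^j}+\sum_i a_i(u_i-u_1).
\]
Hence $|\theta_j(x_1)|=\|sx_1/M^j\|<\Lambda/K=1/\Lambda$, contrary to the choice of $j$.

\smallskip
\noindent\textbf{Central numbers.}
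Define the digit vector $\bfm(x)=(m_0(x),\dotsc,m_{d-1}(x))\in\ZZ^d$ by
\[
  m_j(x)=n_j(x)-Mn_{j+1}(x)\quad\text{for } 0\leq j\leq d-2,
  \qquad m_{d-1}(x)=n_{d-1}(x).
\]
We first check that $\bfm(x)\in\cB(d,M)$.
For $j\leq d-2$ we have $m_j(x)=M\theta_{j+1}(x)-\theta_j(x)$, and so $|m_j(x)|\leq(M+1)/2\leq M$.
Since $0<sx/M^{d-1}\leq M$, we have $0\leq m_{d-1}(x)\leq M$.
Finally,
\[
  \sum_{j=0}^{d-1}m_j(x)M^j=n_0(x)>sx-\tfrac12>0,
\]
so $\bfm(x)\neq0$.
We give $x$ the colour of $\bfm(x)$ in the given colouring of $\cB(d,M)$.

Suppose that $x_1,\dotsc,x_n$ is a solution consisting of central numbers.
For each row $(b_1,\dotsc,b_n)$ of $A$ and each $j$, the equation $\sum b_ix_i=0$ gives
\[
  \sum_i b_i\,n_j(x_i)=-\sum_i b_i\,\theta_j(x_i).
\]
The left-hand side is an integer, and the right-hand side has absolute value less than $1$ by centrality.
Both sides therefore vanish.
The digits are fixed linear combinations of the $n_j$, so $\bfm(x_1),\dotsc,\bfm(x_n)$ is a solution of $A$ in $\cB(d,M)$.
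It is not monochromatic, and hence neither is $x_1,\dotsc,x_n$.
\end{proof}

The case $d=1$ is already informative.
The authors of \cite{ACOS} asked when Rado numbers and interval Rado numbers coincide.
They always do, up to a constant factor and a bounded number of colours.

\begin{corollary}
\label{cor:interval}
If $A$ is partition regular, then for every $r\geq1$ the real interval $[1,R_A(r)/2K]$ has an $A$-free $(r+K)$-colouring.
Consequently,
\[
  I_A(r)\leq R_A(r)\leq 2K\, I_A(r+K).
\]
\end{corollary}

\begin{proof}
Since $A\one\neq0$, we have $R_A(r)\geq2$.
Apply Lemma~\ref{lem:digits} with $d=1$ and $M=R_A(r)-1\geq R_A(r)/2$, noting that $\cB(1,M)=[M]$.
\end{proof}

\section{Colourings from sums of squares}
\label{sec:squares}

To illustrate how Lemma~\ref{lem:digits} is used, consider Folkman's theorem with three generators.
Any vectors $\bfx,\bfy,\bfz$ satisfy
\[
  |\bfx+\bfy+\bfz|^2+|\bfx|^2+|\bfy|^2+|\bfz|^2=|\bfx+\bfy|^2+|\bfx+\bfz|^2+|\bfy+\bfz|^2 .
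\]
There are four terms on the left and three on the right, so the seven squared norms cannot all lie in an interval $[u,4u/3)$.
Colouring by spherical shells, as is done in Euclidean Ramsey theory~\cite{EGMRSS}, therefore handles $\cB(d,M)$ with $O(\log(2dM))$ colours.
By Lemma~\ref{lem:digits}, an interval of length about $M^d$ needs only $O(d+\log M)$ colours.
Taking $d$ and $\log M$ to be small multiples of $r$ gives $F(3,r)\geq\exp(cr^2)$.

For larger systems the squared norms satisfy more equations, and we can colour them by the same method instead of by intervals.

\begin{lemma}
\label{lem:squares}
Let $A$ and $A'$ be integer matrices with kernels $V$ and $V^{\circ2}$ respectively.
If $[dM^2]$ has an $A'$-free $t$-colouring, then $\cB(d,M)$ has an $A$-free $t$-colouring.
\end{lemma}

\begin{proof}
Every $\bfm\in\cB(d,M)$ is non-zero, so $|\bfm|^2\in[dM^2]$.
Give $\bfm$ the colour of $|\bfm|^2$.
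Let $\bfm_1,\dotsc,\bfm_n$ be a solution of $A$, and let $\bfv_j\in\ZZ^n$ list the $j$th coordinates of these vectors.
Then $\bfv_j\in V$ for every $j$.
Writing $\circ$ for the coordinatewise product, we have
\[
  \big(|\bfm_1|^2,\dotsc,|\bfm_n|^2\big)=\sum_{j}\bfv_j\circ\bfv_j\in V^{\circ2}.
\]
The squared norms thus form a solution of $A'$, so they do not all have the same colour.
\end{proof}

We are now ready to prove the general lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use induction on $\ell$, for all matrices simultaneously.
If $\one\in V$ then $\one\in V^{\circ D}$ for every $D$, so the hypothesis implies that $A\one\neq0$.
Lemma~\ref{lem:base} therefore provides $c_0>0$ such that $[1,\exp(c_0r)]$ has an $A$-free $r$-colouring for every $r\geq1$.
This settles the case $\ell=1$.
For general $\ell$, it also shows that it suffices to treat sufficiently large $r$, since the remaining values can be accommodated by decreasing $c$.

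Let $\ell\geq2$.
The space $V$ is spanned by integer vectors, and hence so is $V^{\circ2}$.
Choose an integer matrix $A'$ whose kernel is $V^{\circ2}$.
By multilinearity,
\[
  (V^{\circ2})^{\circ 2^{\ell-2}}=V^{\circ 2^{\ell-1}},
\]
and this space does not contain $\one$.
By the induction hypothesis there is $c'>0$ such that $[1,\exp(c't^{\ell-1})]$ has an $A'$-free $t$-colouring for every $t\geq1$.

Let $K$ be the constant associated with $A$ in \S\ref{sec:digits}, and set
\[
  t=\lfloor r/2\rfloor,\qquad d=\lfloor r/2K\rfloor,\qquad M=\big\lfloor\exp(c't^{\ell-1}/3)\big\rfloor .
\]
For large $r$ we have $1\leq d\leq\exp(c't^{\ell-1}/3)$, and so $dM^2\leq\exp(c't^{\ell-1})$.
By Lemma~\ref{lem:squares}, the box $\cB(d,M)$ has an $A$-free $t$-colouring.
By Lemma~\ref{lem:digits}, the interval $[1,M^d/K]$ has an $A$-free colouring with $t+Kd\leq r$ colours.
Finally, as $r\to\infty$,
\[
  \log\frac{M^d}{K}=(1+o(1))\,\frac{r}{2K}\cdot\frac{c'}{3}\Big(\frac r2\Big)^{\ell-1},
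\]
which is at least $cr^\ell$ for a suitable $c>0$.
\end{proof}

\section{Folkman and Brauer numbers}
\label{sec:folkman}

It remains to check the hypothesis of Theorem~\ref{thm:general} for our two families.
This is easiest in the following form.

\begin{lemma}
\label{lem:forms}
Let $\bfp_1,\dotsc,\bfp_n\in\ZZ^h$, and let $V=\{(\bfp_1\cdot\bft,\dotsc,\bfp_n\cdot\bft):\bft\in\RR^h\}$.
Then $\one\in V^{\circ D}$ if and only if some real homogeneous polynomial $f$ of degree $D$ satisfies $f(\bfp_i)=1$ for all $i$.
\end{lemma}

\begin{proof}
The space $V$ consists of the vectors $(f(\bfp_1),\dotsc,f(\bfp_n))$ with $f$ a linear form.
Products of $D$ linear forms span the homogeneous polynomials of degree $D$, so $V^{\circ D}$ consists of the same vectors with $f$ homogeneous of degree $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\lceil\log_2k\rceil$ and $D=2^{\ell-1}$, so that $1\leq D<k$.
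Both $F(k,r)$ and $B(k,r)$ are Rado numbers of systems whose kernels have the form in Lemma~\ref{lem:forms}.
By Theorem~\ref{thm:general}, it suffices to show in each case that no homogeneous polynomial $f$ of degree $D$ equals $1$ at all the points $\bfp_i$.
Suppose that $f$ is such a polynomial.

For Folkman's system, the points are the non-zero elements of $\{0,1\}^k$.
Every monomial of $f$ omits one of the $k$ variables, and therefore
\[
  \sum_{\bfu\in\{0,1\}^k}(-1)^{u_1+\dotsb+u_k}f(\bfu)=0 .
\]
But $f(0)=0$ and $f=1$ at all other points, so this sum equals $-1$.

For Brauer's system, the points are $(1,0),(1,1),\dotsc,(1,k-1)$ and $(0,1)$.
The polynomial $f(1,Y)-1$ has degree less than $k$ and has $k$ roots, so it vanishes identically.
Hence $f(X,Y)=X^D$, which gives $f(0,1)=0$.
In both cases we have reached a contradiction.
\end{proof}

\subsection{Modular systems}

The argument of Lemma~\ref{lem:digits} also transfers colourings of intervals to cyclic groups.

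\begin{lemma}
\label{lem:modular}
Let $A$, $s$ and $K$ be as in \S\ref{sec:digits}, and let $p$ be a prime not dividing $s$.
If $[p-1]$ has an $A$-free $t$-colouring, then $(\ZZ/p\ZZ)^*$ has a $(2t+K)$-colouring with no monochromatic solution to $A\bfx\equiv0 \pmod p$.
\end{lemma}

\begin{proof}
For $x\in[p-1]$, let $y(x)\neq0$ be a residue of $sx$ modulo $p$ of least absolute value.
If $|y(x)|\geq p/\Lambda$, give $x$ the colour $\lfloor Kx/p\rfloor$.
A solution in one of these $K$ colours would satisfy
\[
  sx_1\equiv-\sum_i a_i(x_i-x_1)\pmod p,
\]
where the right-hand side has absolute value less than $\Lambda p/K=p/\Lambda$.
This is impossible.

Colour each remaining $x$ by the sign of $y(x)$ together with the colour of $|y(x)|$, using $2t$ new colours.
Given a solution in one of these colours, put $\bfy=(y(x_1),\dotsc,y(x_n))$.
The entries of $A\bfy$ are divisible by $p$ and smaller than $p$ in absolute value, so $A\bfy=0$.
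Then $\bfy$ or $-\bfy$ is a monochromatic solution in $[p-1]$, a contradiction.
\end{proof}

Brauer's system with $k=m+1$ consists of the $m$ equations $x_0+iy-x_i=0$ for $1\leq i\leq m$.
It satisfies the columns condition modulo every prime, and its first row has sum $s=1$.
Theorem~\ref{thm:main} and Lemma~\ref{lem:modular} thus give the following.

\begin{corollary}
\label{cor:modular}
For every $m\geq1$ there are a system of $m$ equations satisfying the columns condition modulo every prime, and a constant $c>0$, with the following property.
For all large $r$ and all primes
\[
  p\leq\exp\big(c\,r^{\lceil\log_2(m+1)\rceil}\big),
\]
some $r$-colouring of $(\ZZ/p\ZZ)^*$ has no monochromatic solution to the system.
\qed
\end{corollary}

\section{Multiplicative systems}
\label{sec:mult}

Fix a partition regular matrix $A$ with $n$ columns, and fix $r\geq1$.
We compare the integers with a model in which all primes have the same size.

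Let $\cW_M$ be the set of non-zero sequences $\bfw=(w_1,w_2,\dotsc)$ of non-negative integers with $\sum_i w_i\leq M$.
The \emph{width} of a solution $\bfw_1,\dotsc,\bfw_n\in\cW_M$ of $A$ is the size of the union of the supports of its members, which lies between $1$ and $nM$.
Let $\rho(M)$ be the largest $\rho\geq1$ such that every $r$-colouring of $\cW_M$ has a monochromatic solution of width at least $\rho$, and put $\rho(M)=0$ if there is no such $\rho$.
Define
\[
  \alpha=\alpha_A(r)=\sup_{M\geq1}\frac{\rho(M)}{M}\leq n .
\]
If $M=R_A(r)$, then the sequences $(w,0,0,\dotsc)$ with $w\in[M]$ always contain a monochromatic solution.
Hence
\begin{equation}
\label{eq:alpha-lower}
  \alpha\geq 1/R_A(r).
\end{equation}

\subsection{Lower bounds}

\begin{lemma}
\label{lem:mult-lower}
We have $\cN_r(A,N)\geq N^{\alpha-o(1)}$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Fix $M$ with $\rho=\rho(M)\geq1$.
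By the compactness principle \cite[\S1.5]{GRS}, there is $L\geq\rho$ such that every $r$-colouring of the members of $\cW_M$ supported on $[L]$ has a monochromatic solution of width at least $\rho$.

Let an $r$-colouring of $\{2,\dotsc,N\}$ be given, and let $P$ be the number of primes up to $N^{1/M}$.
For any $L$ of these primes $p_1<\dotsb<p_L$, the map $\bfw\mapsto p_1^{w_1}\dotsm p_L^{w_L}$ takes values in $\{2,\dotsc,N\}$ and sends solutions of $A$ to solutions of \eqref{eq:mult}.
We thus obtain a monochromatic solution of \eqref{eq:mult} which is composed of the chosen primes and involves at least $\rho$ of them.
Any one solution arises from at most $\binom{P-\rho}{L-\rho}$ choices of primes.
For large $N$, the number of monochromatic solutions is therefore at least
\[
  \binom{P}{L}\Big/\binom{P-\rho}{L-\rho}=\binom{P}{\rho}\Big/\binom{L}{\rho}=N^{\rho/M-o(1)},
\]
by Chebyshev's estimate for $P$.
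Taking the supremum over $M$ gives the result.
\end{proof}

\subsection{Upper bounds}

In the other direction, we model each prime by a block of coordinates whose size is proportional to its logarithm.

\begin{lemma}
\label{lem:mult-upper}
We have $\cN_r(A,N)\leq N^{\alpha+o(1)}$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Assume that $\log N\geq2$, and choose an integer $M\geq(\log N)^2/\log2$.
For each prime $p\leq N$, let $z_p=M\log p/\log N$, so that $z_p\geq\log N$.
Choose pairwise disjoint sets $E_p\subseteq\NN$ with $|E_p|=\lfloor z_p\rfloor$, and note that
\[
  (1-1/\log N)\,z_p\leq|E_p|\leq z_p .
\]
For $2\leq x\leq N$, let $\bfw(x)$ be the sequence which equals the exponent of $p$ in $x$ on each $E_p$, and vanishes elsewhere.
It is non-zero and its sum is at most $M\log x/\log N$, so $\bfw(x)\in\cW_M$.
Also $\bfw(xy)=\bfw(x)+\bfw(y)$ whenever $xy\leq N$, and more generally $\bfw$ sends solutions of \eqref{eq:mult} to solutions of $A$, as one sees prime by prime.

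By the definition of $\rho(M)$, there is an $r$-colouring of $\cW_M$ in which every monochromatic solution has width at most $\rho(M)\leq\alpha M$.
Give $x$ the colour of $\bfw(x)$.
Let $x_1,\dotsc,x_n$ be a monochromatic solution of \eqref{eq:mult}, and let $q$ be the product of the distinct primes dividing $x_1\dotsm x_n$.
Then $\sum_{p\mid q}|E_p|\leq\alpha M$, and so
\[
  \log q\leq\frac{\alpha\log N}{1-1/\log N}\leq\alpha\log N+2\alpha .
\]
There are thus at most $e^{2\alpha}N^\alpha$ possible values of $q$.

Fix $\eps>0$.
For a given $q\leq N^n$, the number of $x\leq N$ all of whose prime factors divide $q$ is at most
\[
  N^\eps\prod_{p\mid q}(1-p^{-\eps})^{-1}\leq C_\eps N^\eps q^\eps\leq C_\eps N^{(n+1)\eps},
\]
because $(1-p^{-\eps})^{-1}\leq p^\eps$ as soon as $p^\eps\geq2$.
The number of monochromatic solutions is therefore $O_{A,\eps}(N^{\alpha+n(n+1)\eps})$, and $\eps$ was arbitrary.
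\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
The first assertion follows from Lemmas~\ref{lem:mult-lower} and~\ref{lem:mult-upper}, and the first inequality in \eqref{eq:sandwich} is \eqref{eq:alpha-lower}.

Suppose that $A\one\neq0$.
Let $K$ be as in \S\ref{sec:digits}, let $C=2nK\geq K+1$, and assume that $r>C$.
Put $T=R_A(r-K-1)/2K$.
We claim that $\alpha\leq n/T$, which gives the second inequality in \eqref{eq:sandwich}.
This is clear if $T\leq1$.
Otherwise, Corollary~\ref{cor:interval} provides an $A$-free $(r-1)$-colouring $\xi$ of $[1,T]$.
As in \cite{ACOS}, give each $x>N^{1/T}$ the colour $\xi(T\log x/\log N)$, and give the remaining integers the last colour.
Taking logarithms in \eqref{eq:mult} shows that all monochromatic solutions have the last colour, so there are at most $N^{n/T}$ of them.
\end{proof}

\section{Remarks and further directions}
\label{sec:questions}

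A large gap remains between Theorem~\ref{thm:main} and the doubly exponential upper bound of \cite{San20}.
Our iteration stops because the degree doubles at every step, which is the same obstacle that limits Rankin's construction.

\begin{question}
Is $\log F(k,r)\leq r^{O_k(1)}$ for every fixed $k$?
If so, is the best exponent of order $\log k$?
\end{question}

\subsection{Schur numbers}

Theorem~\ref{thm:general} gives nothing new for $x+y=z$.
The form $X^2-XY+Y^2$ equals $1$ at the points $(1,0)$, $(0,1)$ and $(1,1)$, reflecting the fact that a sphere contains solutions to Schur's equation.
Whether $S(r)$ grows exponentially remains open.
Theorem~\ref{thm:main} does show that a proof of an exponential upper bound could not extend to three generators, or to progressions of length three.

\subsection{Finite fields}

Lemma~\ref{lem:squares} relies on the fact that a sum of $d$ squares vanishes only at the origin, however large $d$ is.
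By the Chevalley--Warning theorem, no form of bounded degree over a finite field has this property.
It is therefore possible that the usual finite field model behaves quite differently from the integers.

\begin{question}
For fixed $k$, does every $r$-colouring of $\mathbb{F}_2^d\setminus\{0\}$ contain the non-zero points of a $k$-dimensional subspace in a single colour, once $d\geq r^{1+o(1)}$?
\end{question}

\subsection{Sums and products}

A proof of Hindman's conjecture, that every finite colouring of $\NN$ contains $x_1,\dotsc,x_k$ with all their non-empty sums and products of one colour, was recently announced in \cite{OpenAIhindman}.
Let $\Omega(x)$ be the number of prime factors of $x$ counted with multiplicity.
As observed in \cite{ACOS} for Schur's equation, one may colour $x$ by the colour of $\Omega(x)$ in an extremal additive colouring.
This shows that $\{2,\dotsc,2^{F(k,r)}-1\}$ can be $r$-coloured with no monochromatic set of finite products on $k$ generators.
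By Theorem~\ref{thm:main}, the threshold in any finite form of Hindman's conjecture with all $x_i\geq2$ is therefore at least $\exp(\exp(c\,r^{\lceil\log_2k\rceil}))$ for large $r$, where $c=c(k)>0$.

\end{document}
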